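\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{One Dimensional Oxygen Ordering in YBa$_2$Cu$_3$O$_{7-\delta}$ with Repulsions of Arbitrary Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The diffraction spectrum of a row of oxygen-occupied and -vacant chains is calculated for convex repulsions $V_n$ of arbitrary range. For any finite range, a closed expression is obtained which is exact when two of the second differences of $V_n$ are large compared with $T$. It contains the formulas of Khachaturyan and Morris and of Aligia as its lowest cases. For a screened repulsion of infinite range and screening length $\lambda$, explicit expressions are shown to give the intensity with a relative error that vanishes as a power of $T$, uniformly in wave vector and composition. The known threshold $|\delta-1/2|=1/14$ for the splitting of the $(1/2,0,0)$ peak is the first term of an explicit sequence, and for infinite range it is replaced by $(2-\sqrt2)/[4\lambda\ln(1/T)]$. The peak widths are activated at rational $\delta$, but decrease only as $[\ln(1/T)]^{-3}$ at badly approximable $\delta$.
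\end{abstract}
\maketitle

The arrangement of the oxygen atoms in the basal planes of YBa$_2$Cu$_3$O$_{7-\delta}$ affects its superconducting transition temperature \cite{veal}. Over a wide range of $\delta$ these atoms form CuO chains, separated by chains of vacancies. Superstructures with periods of two, three, five and eight lattice parameters have been reported, in general through peaks of finite width \cite{beyers,zimm}.

These superstructures are ground states of a one-dimensional (1D) lattice gas with convex repulsions between chains, such as screened Coulomb repulsions \cite{agb}. For general convex interactions the ground states were found by Hubbard and by Pokrovsky and Uimin \cite{hub,pu}, and their stability intervals by Bak and Bruinsma \cite{bb}. Much less is known about the diffuse scattering. Khachaturyan and Morris (KM) \cite{km} calculated it for a randomly faulted double period structure. Aligia \cite{aligia} obtained it for all $\delta$ with two repulsions $V_1\gg V_2$, and found that the central peak can split only if $|\delta-1/2|>1/14$. He noted that the data suggest longer ranges, but considered an analytical treatment possible only in unrealistic limits. For arbitrary $V_1$ and $V_2$, the correlations at $\delta=1/2$ are due to Stephenson \cite{steph}, and Kassan-Ogly, Zarubin and Proshkin \cite{kzp} expressed the intensity at any chemical potential through the roots of a quartic equation.

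For range $R$ the transfer matrix has dimension $2^R$. Moreover, no fixed $R$ describes a screened repulsion as $T\to0$, since every interaction eventually exceeds $T$. The low temperature thermodynamics with long range repulsion was studied in Ref.~\cite{slavin}. For the related problem of atoms in a periodic potential, the structure factor was treated by Burkov and Talapov \cite{bt}. In that problem Vallet, Schilling and Aubry \cite{vsa} found a hierarchical melting, in which the temperature selects one level of the continued fraction of the mean spacing. The same picture underlies the present work. I am not aware, however, of a controlled closed expression for the intensity of the lattice gas with convex repulsions of general range. Such expressions are derived in this letter.

Let $n_i=1$ for a vacant chain and $n_i=0$ for a CuO chain, so that $\langle n_i\rangle=\delta$. The model and the diffuse intensity, per unit cell and in units of the squared oxygen form factor, are
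\begin{equation}
H=\sum_{j\ge1}V_j\sum_i n_in_{i+j},\qquad
I(h)=\sum_m\left(\langle n_0n_m\rangle-\delta^2\right)z^m,\qquad z=e^{2\pi ih}.
\end{equation}
$I(h)$ is unchanged by $\delta\to1-\delta$. Energies are measured in units of $V_1$. It is assumed that $V_j\to0$ and that $\Delta_k=V_{k-1}-2V_k+V_{k+1}\ge0$ for $k\ge2$. By convention $\Delta_1=\infty$. The repulsion has range $R$ if $V_j=0$ for $j>R$. It will be called {\it screened} if
\begin{equation}
\Delta_2\ge\Delta_3\ge\dots>0,\qquad k^{-1}\ln\Delta_k\to-1/\lambda,\qquad 0<\lambda<\infty .
\label{scr}
\end{equation}
Examples are $V_j\propto e^{-j/\lambda}/j$ and $V_j\propto K_0(j/\lambda)$, both positive superpositions of decaying exponentials. Since $\sum jV_j<\infty$, there is one Gibbs state for each chemical potential \cite{ruelle}, and hence for each $\delta$.

For a screened repulsion put $\xi=\lambda\ln(1/T)$ and $\tau=T^\kappa$, where $\kappa>0$ is a sufficiently small absolute constant. The composition is said to be {\it locked} if some irreducible fraction $u/Q$ satisfies
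\begin{equation}
|Q\delta-u|<\tau,\qquad e^{-\Delta_Q/T}\le\tau .
\label{lock}
\end{equation}
Three cases are treated: a) finite range, b) screened repulsion with $\delta$ not locked, and c) screened repulsion with $\delta$ locked. Case (a) is solved exactly. Cases (b) and (c) together establish the main result:

{\it For every screened repulsion, as $T\to0$, the intensity is given by Eq.~(\ref{I0}) if $\delta$ is not locked and by Eq.~(\ref{Ic}) if it is locked, up to a factor $1+O(T^{\kappa/5})$. The error is uniform in $h$ and in $\tau\le\delta\le1-\tau$. In Eq.~(\ref{I0}) one uses the two fractions nearest to $\delta$ from below and from above with denominators at most $8\xi/9$.}

Two facts on random sequences will be needed. Write $[k]=1+z+\dots+z^{k-1}$. Suppose that a stationary sequence is made of independent strips of random length $\ell$ and amplitude $A=\sum_jc_jz^j$, where $c_j$ is the value at the $j$th site of the strip. Let $F=\langle z^\ell\rangle$ and $D=\langle[\ell]\rangle=(1-F)/(1-z)$. Summing over pairs of strips gives the intensity of Hendricks and Teller \cite{ht,baake},
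\begin{equation}
\frac1{\langle\ell\rangle}\left\{\langle|A|^2\rangle+2\,{\rm Re}\frac{\langle A^*z^\ell\rangle\langle A\rangle}{1-F}\right\}
=\frac{\left\langle\,\left|AD-[\ell]\langle A\rangle\right|^2\right\rangle}{\langle\ell\rangle\,|D|^2}.
\label{ht}
\end{equation}
The second form follows from $\langle|1-z^\ell|^2\rangle=2\,{\rm Re}(1-F)$.

Next, let $k\le k'$ be coprime. Bezout's identity gives $|1-z|\le k'(|1-z^k|+|1-z^{k'}|)$, that is,
\begin{equation}
|[k]|+|[k']|\ge1/k'.
\label{bez}
\end{equation}
If $k<k'$ both occur as lengths with probability at least $\sigma$, then $|D|\ge{\rm Re}(1-F)/|1-z|\ge\sigma|1-z|/4k'^2$. Since also $|D|\ge1-|1-z|\langle\ell^2\rangle$, one has for all $h$
\begin{equation}
|D|\ge\sigma/(8k'^2\langle\ell^2\rangle).
\label{Dlow}
\end{equation}

\medskip
\noindent a) Finite range

Let $S_k(i)=n_{i+1}+\dots+n_{i+k}$ and $(x)_+=\max(x,0)$. Two sites at distance $j$ lie together in $(k-j)_+$ windows of length $k$, and $V_j=\sum_k(k-j)_+\Delta_k$. Therefore (compare Ref.~\cite{ts})
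\begin{equation}
H=\sum_{k\ge2}\Delta_k\sum_i\binom{S_k(i)}2
=\sum_{k\ge2}\Delta_k\sum_i\sum_{r\ge1}(S_k(i)-r)_+ .
\label{win}
\end{equation}
Choose Farey neighbors $0\le p/q<\delta<p'/q'\le1$, which means that $p'q-pq'=1$. Replacing $\delta$ by $1-\delta$ if necessary, one can take $q\le q'$. Define
\begin{equation}
a_i=p'-S_{q'}(i),\qquad b_i=S_q(i)-p,
\label{ab}
\end{equation}
with averages $a=p'-q'\delta$ and $b=q\delta-p$. The sum of $q'$ consecutive $S_q$ equals the sum of $q$ consecutive $S_{q'}$. Thus every configuration satisfies
\begin{equation}
\sum_{j=0}^{q-1}a_{i+j}+\sum_{j=0}^{q'-1}b_{i+j}=1 .
\label{tile}
\end{equation}

The regime to be solved is
\begin{equation}
\Delta_q,\ \Delta_{q'}\gg T,\qquad R\le2q'+q-2,
\end{equation}
with the remaining $\Delta_k/T$ arbitrary. The first condition excludes negative $a_i$ and $b_i$; the error made is bounded in case (b). Then Eq.~(\ref{tile}) has a simple meaning. Place a {\it short rod} of length $q$ with its right end at each site where $a_i=1$, and a {\it long rod} of length $q'$ with its right end at each site where $b_i=1$. Eq.~(\ref{tile}) says that every site is covered exactly once. The rods correspond to the Christoffel words of the two fractions \cite{blrs}.

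Any integers $k>0$ and $r$ can be written as $k=mq+m'q'$ and $r=mp+m'p'$, with $m=kp'-rq'$ and $m'=rq-kp$. Going from $i$ to $i+k$ by $m$ steps $q$ and $m'$ steps $q'$, backwards when the number is negative, one finds
\begin{equation}
S_k(i)-r={\rm sgn}(m)\,(\text{sum of }|m|\text{ values }b_j)-{\rm sgn}(m')\,(\text{sum of }|m'|\text{ values }a_j).
\label{path}
\end{equation}
The steps can be ordered so as to stay within distance $q'$ of $[i,i+k]$. For a tiling it follows that
\begin{equation}
S_k\ge r\ \text{ if }\ r/k\le p/q,\qquad S_k\le r\ \text{ if }\ r/k\ge p'/q'.
\label{sign}
\end{equation}
Conversely, every tiling comes from exactly one configuration. By Euclid's algorithm, 1 is a combination of $[q]$ and $[q']$ with integer polynomial coefficients. Reading $z$ as the shift operator, Eqs.~(\ref{ab}) then have a unique integer solution $n_i$ whenever the compatibility condition (\ref{tile}) holds. Eq.~(\ref{sign}) with $k=1$ gives $0\le n_i\le1$.

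By Eq.~(\ref{sign}), the terms of Eq.~(\ref{win}) with $r/k\ge p'/q'$ vanish. In the others, $(S_k-r)_+$ can be replaced by $(r-S_k)_+$, which changes $H$ by a constant at fixed $\delta$. Only terms with $m,m'\ge1$ survive. Since $\Delta_k=0$ for $k\ge2q'+q$, they have $m'=1$, and
\[
S_k(i)-r=b_i+b_{i+q}+\dots+b_{i+(m-1)q}-a_{i+mq}.
\]
This is negative, and equal to $-1$, exactly when $m+1$ consecutive short rods end at $i,i+q,\dots,i+mq$. A run of $g\ge0$ short rods between two long ones therefore has energy
\begin{equation}
U(g)=\sum_{1\le m<1+q'/q}\Delta_{q'+mq}\,(g-m)_+ ,
\label{U}
\end{equation}
and different runs do not interact. As in Takahashi's gas \cite{taka}, the runs are independent, with distribution
\begin{equation}
P(g)=y\,x^ge^{-U(g)/T},\qquad \sum_gP(g)=1,\qquad \sum_ggP(g)=\bar g\equiv a/b .
\label{P}
\end{equation}
The two conditions fix $x$ and $y$ uniquely.

The intensities of the sequences $a_i$ and $b_i$ are $I_a=|[q']|^2I$ and $I_b=|[q]|^2I$. To find $I_b$, use Eq.~(\ref{ht}) with strips made of a run and the following long rod. These have $\ell=q'+gq$, $\langle\ell\rangle=1/b$ and $A=z^\ell$. The result is
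\begin{equation}
I_0(h)=b\,\frac{\sin^2\pi h}{\sin^2\pi qh}\;\frac{1-|F|^2}{|1-F|^2},\qquad F=\sum_gP(g)\,z^{q'+gq}.
\label{I0}
\end{equation}
$F$ is a rational function of $z$, because $P(g)$ is geometric for $g\ge q'$.

If only $m=1$ contributes to Eq.~(\ref{U}), then $P(0)=\beta$ and $P(g)=(1-\beta)(1-\alpha)\alpha^{g-1}$ for $g\ge1$, where
\[
a(1-\alpha)=b(1-\beta),\qquad \alpha\beta=(1-\alpha)(1-\beta)\,e^{-\Delta_{q+q'}/T}.
\]
Eq.~(\ref{I0}) becomes
\begin{equation}
I_0(h)=\frac{b\,(1-\beta)(\alpha+\beta)}{\left|\,\alpha[q]+\beta[q']+(1-\alpha-\beta)[q+q']\,\right|^2}.
\label{markov}
\end{equation}
For the fractions $0/1$ and $1/2$ this is Eq.~(20) of Ref.~\cite{aligia}, whose parameters $\beta$ and $\alpha$ are $1-\alpha$ and $1-\alpha-\beta$ here. For $1/3$ and $2/5$ it covers the compositions between the structures of periods three and five, with $\Delta_8/T$ controlling the growth of the period eight order.

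Now suppose that $\Delta_2,\dots,\Delta_{R+1}>0$, and that $p/q$ and $p'/q'$ are consecutive among the fractions with denominator at most $R+1$. Then $q+q'>R+1$ and $U=0$, so that for $T\to0$
\begin{equation}
I(h)=\frac{ab\,(a+b)}{\left|\,a[q]+b[q']\,\right|^2}.
\label{zero}
\end{equation}
For $R=2$ this is the result of KM in the form given by Eq.~(23) of Ref.~\cite{aligia}.

For $R\ge2$, the interval adjacent to $\delta=1/2$ has $q=2$ and $q'=n+1$, with $n=2\lfloor R/2\rfloor$. There $b=|2\delta-1|<1/q'$ and $2a=1-q'b$. Putting $z=-e^{i\psi}$, the denominator of Eq.~(\ref{zero}) is
\[
b^2+\tfrac14\left\{1-4nb+(2n^2-1)b^2\right\}\psi^2+O(\psi^4).
\]
Only the smaller root of the quadratic in $b$ lies in the interval. Thus the maximum at $h=1/2$ turns into a minimum for
\begin{equation}
|\delta-1/2|>\frac1{4n+2\sqrt{2n^2+1}} .
\label{thr}
\end{equation}
The threshold is $1/14$ for $R=2,3$, about $0.036$ for $R=4,5$, and about $0.024$ for $R=6,7$.

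\medskip
\noindent b) Screened repulsion, $\delta$ not locked

The configurations and interactions omitted above are now restored by an expansion which preserves the structure of independent strips. Representations of this kind are known for chains with infinite memory \cite{berbee}. Here the estimates must remain valid while $q$, $q'$ and the correlation length diverge. Until Eq.~(\ref{err}), the Farey pair is arbitrary and the repulsion may also have finite range. $C$ denotes absolute constants, not always the same.

Choose $\theta$ with $p/q<\theta<p'/q'$. Up to a constant and a chemical potential, $H$ equals
\begin{equation}
E=\sum_{k\ge2}\Delta_k\sum_i\phi_k(S_k(i)),\qquad
\phi_k(S)=\tfrac12(S-\lfloor k\theta\rfloor)(S-\lceil k\theta\rceil),
\end{equation}
where $0\le\phi_k\le k^2$. If $k\theta$ is not an integer,
\begin{equation}
\phi_k(S)=\sum_{r>k\theta}(S-r)_++\sum_{r<k\theta}(r-S)_+ .
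\label{phi}
\end{equation}
A site with $a_i<0$ or $b_i<0$ will be called a {\it fault}. By Eq.~(\ref{phi}), each fault costs at least $\Delta_*=\min(\Delta_q,\Delta_{q'})$.

Put $M=2q'+q$. Cut the sequence $(a_i,b_i)$ after every site which has $b_i=1$ and is farther than $3M$ from all faults, and call the pieces {\it blocks}. Near a cut the configuration is a tiling, so blocks can be joined in any order. The part of $E$ with $k<M$ is a sum of block energies $E(B)$. Indeed, a window within distance $M$ of a fault is determined by a single block, by Eq.~(\ref{path}). The other windows give, as in case (a), terms linear in $a_i$ and $b_i$ and terms involving a single run of short rods. $E(B)$ is thus the energy per period of the sequence $BBB\dots$ due to the windows with $k<M$. Each block receives a weight $W(B)$, equal to $e^{-E(B)/T}$ times a fugacity factor.

For each window with $k\ge M$ write
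\[
e^{-\Delta_k\phi_k/T}=e^{-k^2\Delta_k/T}(1+\omega),\qquad 0\le\omega\le\omega_k\equiv e^{k^2\Delta_k/T}-1,
\]
drop the constant factor, and expand the product of the factors $1+\omega$. A window whose $\omega$ is selected is a {\it link}. By Eq.~(\ref{path}) it depends on $(a_j,b_j)$ in an interval of at most $3k$ sites. Blocks connected by these intervals form a {\it cluster}; an unconnected block is a cluster by itself. The weights of clusters are nonnegative and multiply.

Suppose that the cluster weights, multiplied by a suitable $e^{-f\ell}$, form a probability distribution $\Pi$ with finite mean length and two coprime lengths. The Gibbs distribution on a segment, with cuts at both ends and no links across them, is then that of independent clusters conditioned on their total length. By the renewal theorem, far from the ends it tends to the stationary sequence of independent clusters. This sequence is therefore the unique Gibbs state, and Eq.~(\ref{ht}) applies to it exactly.

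The links are controlled as follows. Let $0<s\le1$ and $\mu\ge1$ satisfy
\begin{equation}
\sum_BW\le e^s,\qquad \sum_BWe^{2s\ell}\le\mu,\qquad
\Omega\equiv\sum_{k\ge M}k^2\omega_ke^{9sk}\le\frac s{18\mu}.
\label{hyp}
\end{equation}
Then
\begin{equation}
\sum_{\text{clusters with links}}(\text{weight})\;e^{s\ell}\le19\,\mu^2\Omega/s .
\label{link}
\end{equation}
To see this, note that summing over all sets of links within a length $\ell$ gives at most $e^{\Omega\ell}\le e^{s\ell}$. Since $e^{\Omega\ell}-1\le(\Omega/s)e^{s\ell}$, clusters of one block contribute at most $\mu\Omega/s$. In a longer cluster, select a link across the first junction, move to the first junction that it does not cross, and repeat until the cluster ends. The unselected links are absorbed by changing $e^{s\ell}$ to $e^{2s\ell}$.

The first block then gives at most $\mu$. At each step the selected link has at most $3k$ positions. The blocks which it spans before its last one have a total length $j<3k$. For each $j$ they give at most $e^{3sj}$, because the weights $We^{-s\ell}$ sum to at most one. Its last block gives at most $\mu$. Each step thus contributes at most $9\mu\Omega\le1/2$, and the geometric series proves Eq.~(\ref{link}).

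Take $P(g)$ from Eqs.~(\ref{U}) and (\ref{P}). It is log-concave, so its two largest values occur at adjacent integers $g_0$ and $g_0+1$. Let $\sigma$ be the smaller of the two, and let
\[
\Lambda\ge\max(2,\ q',\ 1/b,\ 1/\sigma),\qquad s=1/(8\Lambda^2).
\]
Then $\bar g\le\Lambda$ and $g_0+1\le\Lambda^2$. The ratio $P(g+1)/P(g)$ does not increase with $g$, and equals a constant $x_\infty$ for $g\ge q'$. Comparison with a geometric distribution gives $\bar g\ge x_\infty/(1-x_\infty)$, so that
\begin{equation}
x_\infty e^{2sq}\le e^{-1/(2\Lambda+2)} .
\label{xinf}
\end{equation}
In particular $\sum_gP(g)e^{2s\ell}\le\Lambda^C$.

Choose $\theta$ irrational, between the values of $(p'+gp)/(q'+gq)$ at $g_0$ and $g_0+1$. A block without faults is a strip of case (a). Its energy is
\[
\sum_{m\le g_0}\Delta_{q'+mq}(m-g)_++\sum_{m>g_0}\Delta_{q'+mq}(g-m)_+ ,
\]
with $m$ restricted as in Eq.~(\ref{U}). This differs from $U(g)$ by a linear function, and vanishes at $g_0$ and $g_0+1$. These blocks therefore have weight exactly $P(g)$ if one takes
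\[
W(B)=x_0^{\sum a_i}\,y_0^{\sum b_i}\,e^{-E(B)/T},\qquad
x_0=\frac{P(g_0+1)}{P(g_0)},\qquad y_0=P(g_0)\,x_0^{-g_0}.
\]
Both $|\ln x_0|$ and $|\ln y_0|$ are at most $\Lambda^C$.

A block with $\nu\ge1$ faults consists of at most $\nu+1$ runs of short rods and at most $CM\nu$ other sites. The possible arrangements of the latter, with their fugacities, contribute at most $\exp(\nu\Lambda^C)$. All terms of $E$ are nonnegative, so an upper bound is obtained by keeping only $\Delta_*$ for each fault and the terms $m>g_0$ for each run. The weight of a run is then geometric with ratio $x_\infty$ for $g\ge q'$. By Eq.~(\ref{xinf}) its sum over $g$ is at most $\exp(\Lambda^C)$, even with the factor $e^{2s\ell}$. Summing over $\nu$ and using Eq.~(\ref{link}), all clusters other than the strips of case (a) have total weight at most $\Lambda^C\epsilon$, including the factor $e^{s\ell}$. Here
\begin{equation}
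\epsilon=\exp(\Lambda^C-\Delta_*/T)+\Omega,
\end{equation}
and $\Lambda^C\epsilon$ is assumed small.

It remains to normalize and to fix the composition. Multiply the weights by $e^{tX-f\ell}$, where $X=\sum a_i-\bar g\sum b_i$; the parameter $t$ shifts the chemical potential. The conditions are that the total weight be one and that $\langle X\rangle=0$. For the unperturbed weights they hold at $t=f=0$, where the Jacobian has modulus $\langle\ell\rangle\,{\rm Var}\,g\ge\Lambda^{-2}$. Both equations are analytic for $|t|,|f|\le\Lambda^{-C}$, where they are bounded by $\Lambda^C$ and perturbed by at most $\Lambda^C\epsilon$. Newton's method gives a solution with $|t|,|f|\le\Lambda^C\epsilon$. Hence the exact cluster distribution satisfies
\[
\sum|\Pi-P|\,\ell^2\le\Lambda^C\epsilon .
\]

The lengths $q'+g_0q$ and $q'+(g_0+1)q$ are coprime, so Eq.~(\ref{Dlow}) gives $|D|\ge\Lambda^{-C}$ for both distributions. The amplitudes of $a_i$ and $b_i$ are at most $q'\ell$. By the second form of Eq.~(\ref{ht}), $I_a$ and $I_b$ differ from their values in case (a) by at most $\Lambda^C\epsilon$. By Eq.~(\ref{bez}), so does $I=(I_a+I_b)/(|[q]|^2+|[q']|^2)$. Finally, $1-|F|^2\ge\sigma^2|1-z^q|^2$ and $|D|\le1/b$ give $I_0\ge b^3\sigma^2\ge\Lambda^{-5}$. Thus, for all $h$,
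\begin{equation}
\left|I(h)/I_0(h)-1\right|\le\Lambda^C\epsilon .
\label{err}
\end{equation}
In case (a), $\Omega=0$. For fixed $\delta$ and $U/T$ the error is then $O(e^{-\Delta_*/T})$, which justifies Eqs.~(\ref{I0}) to (\ref{zero}).

Now let the repulsion be screened and $\delta$ not locked. Since $\Delta_k$ is monotone, $|k\delta-r|\ge\tau$ for every $r$ whenever $e^{-\Delta_k/T}\le\tau$, even if $r/k$ is reducible. This includes all $k\le8\xi/9$. The two fractions specified in the main result are Farey neighbors with $q+q'>8\xi/9$. Therefore
\[
b\ge\tau,\qquad M>4\xi/3,\qquad \Delta_*/T\ge T^{-1/9+o(1)}.
\]

One also has $\sigma\ge\tau/12$. Let $m$ be a most probable value of $g$. Since $\bar g\le1/\tau$, Markov's inequality gives $P(m)\ge\tau/6$. If $\sigma<\tau/12$, log-concavity gives $P(m\pm j)\le2^{1-j}\sigma$ for $j\ge1$, so that $\langle|g-m|\rangle\le8\sigma<\tau$ and $P(m)>1/2$. For $k=q'+mq$ and $r=p'+mp$ one then has $|k\delta-r|=b|m-\bar g|<\tau$. This requires $e^{-\Delta_k/T}>\tau$, and in particular $m\ge1$. But then
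\[
\sigma^2\ge P(m-1)P(m+1)\ge P(m)^2e^{-\Delta_k/T}>\tau/4,
\]
a contradiction.

One can thus take $\Lambda=12/\tau$, and Eq.~(\ref{scr}) gives $\Omega\le T^{1/3-o(1)}$. For $\kappa$ small enough, $\Lambda^C\ll T^{-1/10}$ and the error in Eq.~(\ref{err}) is $O(T^{1/4})$, uniformly in $\delta$. This proves the first half of the main result.

\medskip
\noindent c) Screened repulsion, $\delta$ locked

Here the peaks can be narrower than any power of $T$, and errors have to be compared with the density of defects. Eqs.~(\ref{scr}) and (\ref{lock}) give $2\le Q\le(1+o(1))\xi$. Take the Farey neighbors with $p+p'=u$ and $q+q'=Q$. Put $\theta=u/Q$, $M=\lceil3\xi\rceil$ and $s=1/\xi$, so that $\Omega=T^{2-o(1)}$. Define
\begin{equation}
J=\sum_{m\ge1}m\Delta_{mQ},\qquad K=\sum_{m\ge1}\Delta_{mQ},\qquad v=e^{-K/T},
\end{equation}
and let $w_\pm=e^{-J/2T\pm t}$, with $t$ fixed by
\begin{equation}
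w_+-w_-=Q(Q\delta-u).
\label{w}
\end{equation}
$QJ$ is the width of the stability interval of Ref.~\cite{bb}. By Eq.~(\ref{lock}), $v\le\tau$ and $w\equiv w_++w_-=O(\tau^{1/2})$. Restricting the sums to $mQ<M$ changes $J/T$ and $K/T$ by $O(T)$, which is negligible below. The symbol $\rho$ stands for $\tau^{1/4}\xi^C$.

Let $e_i=S_Q(i)-u=b_i-a_{i+q}$, and count the sites with $e_i\ne0$ as faults too. In a tiling, $e_i=1$ marks two adjacent long rods and $e_i=-1$ two adjacent short rods. Away from faults the two rods alternate; this will be called the perfect structure. Introduce integer heights by $d_{i+k}-d_i=QS_k(i)-uk$. They satisfy
\begin{equation}
d_{i+Q}=d_i+Qe_i,\qquad d_{i+q}=d_i-1+Qb_i .
\label{d}
\end{equation}
In the perfect structure $b_i=1$ once per period, so $d_i$ takes $Q$ consecutive values and all $\phi_k$ vanish. The construction of blocks and clusters therefore goes through as before. Note also that if $d_i$ stays within $Q+1$ consecutive values, then $\phi_k=0$ unless $Q$ divides $k$.

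A block with $N_B$ vacant chains has the charge $Z=\sum e_i=QN_B-u\ell$. It is given the weight $W=e^{-E(B)/T+tZ}$. The only block with $e_i\equiv0$ is one perfect period, which has weight one. For the others, let $\nu$ be $\sum e_i^2$ plus the number of sites with $a_i<0$ or $b_i<0$. By Eq.~(\ref{d}), a block is determined by its $e_i$. Its successive faults and its ends are at most $CM$ apart, and $|e_{i+1}-e_i|\le1$. So there are at most $(C\xi)^\nu$ blocks with given $\nu$, each of length at most $C\xi\nu$.

The windows of length $mQ$ have $\phi_{mQ}=\frac12(e_i+e_{i+Q}+\dots+e_{i+(m-1)Q})^2$. The integers in parentheses add up to $mZ$, and do not all vanish in a block with faults. The sum of their squares is thus at least $m|Z|$, and at least 2 if $Z=0$. Using $\Delta_*\ge\Delta_Q$,
\begin{equation}
E(B)\ge\begin{cases}|Z|J/2+(\nu-|Z|)\Delta_Q/2,&Z\ne0,\\ K+(\nu-2)\Delta_Q/2,&Z=0.\end{cases}
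\label{peierls}
\end{equation}

There are two blocks with $\nu=1$. They contain one extra long or short rod, have $Z=\pm1$, and have lengths $q'$ and $q$ modulo $Q$. Across the fault one of the $Q$ heights changes by $\pm Q$, and the heights are again consecutive. Only $Q+1$ values occur, so the energy is $J/2$ and the weights are $w_\pm$. By Eq.~(\ref{peierls}), all other charged blocks together weigh $O(\rho w)$.

A neutral block with $\nu=2$ has one site with $e_i=1$ and one with $e_i=-1$. If they are at distance $Q$, a single height has been changed by $\pm Q$. Since $b_i\ge0$, either a lowest height was raised or a highest one lowered. These two {\it exchange} blocks, in which neighboring rods are interchanged, have energy $K$ and weight $v$.

The other neutral blocks with faults weigh $O(\rho(v+w))$ in total. Indeed, Eq.~(\ref{scr}) gives $K-J/2\ge\Delta_Q/4$ for $Q$ larger than some $Q_0$ independent of $T$. For those $Q$ one has $v\le\tau^{1/4}w$, and Eq.~(\ref{peierls}) suffices. For $Q\le Q_0$, the blocks with $\nu\ge3$ weigh $O(\rho v)$ by Eq.~(\ref{peierls}). Those with $\nu=2$ and a distance different from $Q$ have energy at least $K+\Delta_{2Q}$, and $e^{-\Delta_{2Q}/T}\le\tau$ at low $T$.

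By Eq.~(\ref{link}), the clusters with links weigh $O(\rho)$. Those which contain a charged block weigh $O(\rho w)$, and those which contain a neutral block with faults weigh $O(\rho v)$. This is seen by scaling up the weights of the family in question until its $\sum We^{2s\ell}$ equals $s/4$, which preserves Eq.~(\ref{hyp}), and applying Eq.~(\ref{link}) again. All these bounds hold with any fixed power of $\ell$ inserted, and for $t$ within unit distance of the value in Eq.~(\ref{w}).

Normalization requires $0\le f=O(\rho)$. The composition is fixed by $Q\delta-u=\langle Z\rangle/\langle\ell\rangle$, and the estimates above give
\[
\langle Z\rangle/\langle\ell\rangle=\{w_+-w_-+O(\rho w)\}/Q .
\]
Since $d(w_+-w_-)/dt=w$, the exact $t$ lies within $O(\rho)$ of the value in Eq.~(\ref{w}). Thus the perfect period, the two blocks with $\nu=1$ and each exchange block have probabilities $1$, $w_\pm$ and $v$, up to factors $1+O(\rho)$.

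Both ends of a cluster lie in the perfect structure, so Eq.~(\ref{ht}) can be applied directly to $n_i$. Neutral clusters have lengths divisible by $Q$, and for them $|[\ell]|\le\ell|[Q]|$. Hence $\langle\ell\rangle=Q(1+O(\rho))$ and
\begin{equation}
D=[Q]+w_+[q']+w_-[q]+O(\rho)\,(|[Q]|+w).
\label{Dc}
\end{equation}
Eq.~(\ref{Dlow}), applied to the perfect period and the more probable block with $\nu=1$, gives $w\le\xi^C|D|$. Eq.~(\ref{Dc}) then gives $|[Q]|\le\xi^C|D|$, so that its last term is $O(\rho|D|)$.

For the numerator, let $A_0$ be the amplitude of one perfect period and put $G=[Q]A-[\ell]A_0$. The quantity $(1-z)G$ is the change in amplitude when a perfect period is moved from the left of the cluster to its right. It equals $\sum_j(n_j-n_{j-Q})z^j$ for the cluster embedded in the perfect structure, and therefore
\[
G=z^Q\sum_ie_iz^i .
\]
With $\zeta=|1-z^Q|$, one has $G=0$ for perfect clusters, $|G|=1$ for the blocks with $\nu=1$, and $|G|=\zeta$ for the exchange blocks. Every neutral cluster has $|G|\le\ell^2\zeta$, because $G/[Q]$ is the difference of the amplitudes of two strips with equal length and equal $N_B$.

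The quantity $Y=AD-[\ell]\langle A\rangle$ in Eq.~(\ref{ht}) is the average, over a second cluster denoted by primes, of
\[
A[\ell']-A'[\ell]=\left(G[\ell']-G'[\ell]\right)/[Q].
\]
Perfect second clusters contribute $G(1+O(\rho))$. For the others use the left side, which is at most $2\ell\ell'$, if either cluster is charged, and the right side if both are neutral. This gives
\[
Y=G\,(1+O(\rho))+\begin{cases}O(\rho\ell),&Z\ne0,\\ O\!\left(\xi^C\ell^2(w+v\zeta)\right),&Z=0.\end{cases}
\]
Squaring and averaging with the probabilities found above, and using $\xi^C(v+w)=O(\rho)$, one obtains $\langle|Y|^2\rangle=(w+2v\zeta^2)(1+O(\rho))$. Consequently
\begin{equation}
I(h)=\frac{w_++w_-+8\,e^{-K/T}\sin^2\pi Qh}{Q\,\left|\,[Q]+w_+[q']+w_-[q]\,\right|^2}\;\{1+O(\rho)\}.
\label{Ic}
\end{equation}
Since $\rho=O(T^{\kappa/5})$, this completes the proof of the main result.

\medskip

The low temperature line shapes of the screened model follow. A fixed rational $\delta=u/Q$ is locked at low $T$, with $w_\pm=e^{-J/2T}$. Expanding Eq.~(\ref{Ic}) near $h=\delta$ and using $uq\equiv1\pmod Q$, one finds a Lorentzian of half width
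\begin{equation}
\Gamma=\frac2{\pi Q}\,\sin^2\!\left(\frac\pi Q\right)e^{-J/2T}.
\end{equation}

The behavior is different if $\delta$ is badly approximable, that is, if $|k\delta-r|\ge c/k$ for some $c>0$ and all $k\ge1$ and $r$. Quadratic irrationals are examples. Such a $\delta$ is not locked at low $T$. From $qa+q'b=1$, $b\ge c/q$ and $a\ge c/q'$, the quantities $q$, $q'$, $1/a$ and $1/b$ are all of order $\xi$. The relation $b|m-\bar g|\ge c/(q'+mq)$ keeps $\bar g$ away from the integers. Hence ${\rm Var}\,g$ is bounded below, while all moments of $g$ are bounded above by log-concavity.

For a fixed integer $j\ne0$ put $h=j\delta+\eta$, with $\eta=O(\xi^{-3})$. Then $z^\ell=\exp\{2\pi i(jb(g-\bar g)+\eta\ell)\}$, and expansion of Eq.~(\ref{I0}) to second order in this phase gives, up to a factor $1+o(1)$,
\begin{equation}
I(h)=\frac{\sin^2\pi j\delta}{\pi^2j^2}\;\frac{\Gamma_j/\pi}{\eta^2+\Gamma_j^2},\qquad
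\Gamma_j=\pi j^2b^3\,{\rm Var}\,g .
\end{equation}
The widths thus lie between two constant multiples of $j^2[\ln(1/T)]^{-3}$. In contrast, for the finite range repulsions of Eq.~(\ref{zero}) they stay finite at $T=0$.

Finally, consider the splitting of the central peak. Put $|\delta-1/2|=1/(2\chi\xi)$ with fixed $\chi>1$, and $h=1/2+\psi/(2\pi\xi)$. This composition is not locked at low $T$, and has $q=2$ and $\langle\ell\rangle=\chi\xi$. By Eqs.~(\ref{scr}) and (\ref{U}), $\ln\{P(g+1)/x_\infty P(g)\}$ diverges as a power of $1/T$ when $\ell/\xi$ stays below one, and vanishes as a power of $T$ when it stays above one. For $x_\infty=e^{-2c/\xi}$ with fixed $c>0$, the variable $\ell/\xi-1$ therefore becomes exponentially distributed with mean $1/c$. The mean is monotone in $x_\infty$, so the composition selects $1/c\to\chi-1$. Then $F\to-e^{i\psi}/\{1-i(\chi-1)\psi\}$, and
\begin{equation}
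\frac{I(h)}\xi\to\frac{(\chi-1)^2}{\chi\,\left|1+e^{i\psi}-i(\chi-1)\psi\right|^2}.
\end{equation}
The squared modulus is $4+\{(\chi-2)^2-2\}\psi^2+O(\psi^4)$. The limiting line shape has a minimum at its center for $\chi<2+\sqrt2$, that is, for
\begin{equation}
|\delta-1/2|>\frac{2-\sqrt2}{4\lambda\ln(1/T)} .
\end{equation}
This agrees with Eq.~(\ref{thr}) for a large effective range $n=\xi$. The value $1/14$ is thus a consequence of truncating the interaction. With a screened repulsion, split peaks occur arbitrarily close to $\delta=1/2$ at low enough temperature.

The results for infinite range are asymptotic, and the constants and exponents in the error terms have not been optimized. They do not cover repulsions decaying as a power of the distance, for which the interactions with $k\ge2q'+q$ are not small. They also refer to equilibrium, which real samples may fail to reach, and no fit to measured spectra has been attempted. For such a comparison Eq.~(\ref{markov}) is the natural starting point, since in each Farey interval it has a single adjustable parameter, $\Delta_{q+q'}/T$.

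\begin{thebibliography}{99}
\bibitem{veal}B.W. Veal {\it et al.}, Phys. Rev. B {\bf 42}, 6305 (1990).
\bibitem{beyers}R. Beyers {\it et al.}, Nature (London) {\bf 340}, 619 (1989).
\bibitem{zimm}M. v. Zimmermann {\it et al.}, Phys. Rev. B {\bf 68}, 104515 (2003).
\bibitem{agb}A.A. Aligia, J. Garc\'es and H. Bonadeo, Phys. Rev. B {\bf 42}, 10226 (1990).
\bibitem{hub}J. Hubbard, Phys. Rev. B {\bf 17}, 494 (1978).
\bibitem{pu}V.L. Pokrovsky and G.V. Uimin, J. Phys. C {\bf 11}, 3535 (1978).
\bibitem{bb}P. Bak and R. Bruinsma, Phys. Rev. Lett. {\bf 49}, 249 (1982).
\bibitem{km}A.G. Khachaturyan and J.W. Morris, Jr., Phys. Rev. Lett. {\bf 64}, 76 (1990).
\bibitem{aligia}A.A. Aligia, {\it One Dimensional Oxygen Ordering in YBa$_2$Cu$_3$O$_{7-\delta}$}, Phys. Rev. B {\bf 47}, 15308 (1993). Equation numbers refer to the arXiv version.
\bibitem{steph}J. Stephenson, Can. J. Phys. {\bf 48}, 1724 (1970).
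\bibitem{kzp}F.A. Kassan-Ogly, A.V. Zarubin and A.I. Proshkin, arXiv:2206.09181.
\bibitem{slavin}V.V. Slavin and A.A. Slutskin, Phys. Rev. B {\bf 54}, 8095 (1996).
\bibitem{bt}S.E. Burkov and A.L. Talapov, J. Physique Lett. {\bf 41}, 387 (1980).
\bibitem{vsa}F. Vallet, R. Schilling and S. Aubry, J. Phys. C {\bf 21}, 67 (1988).
\bibitem{ruelle}D. Ruelle, Commun. Math. Phys. {\bf 9}, 267 (1968).
\bibitem{ht}S. Hendricks and E. Teller, J. Chem. Phys. {\bf 10}, 147 (1942).
\bibitem{baake}For a rigorous treatment of 1D random tilings see M. Baake and M. H\"offe, J. Stat. Phys. {\bf 99}, 219 (2000).
\bibitem{ts}The relation between triangular pair potentials and number fluctuations in a window is discussed by S. Torquato and F.H. Stillinger, Phys. Rev. E {\bf 68}, 041113 (2003).
\bibitem{blrs}J. Berstel, A. Lauve, C. Reutenauer and F.V. Saliola, {\it Combinatorics on Words: Christoffel Words and Repetitions in Words} (American Mathematical Society, Providence, 2008).
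\bibitem{taka}H. Takahashi, Proc. Phys.-Math. Soc. Japan {\bf 24}, 60 (1942).
\bibitem{berbee}H. Berbee, Probab. Theory Relat. Fields {\bf 76}, 243 (1987). The expansion in nonnegative link weights follows C.M. Fortuin and P.W. Kasteleyn, Physica {\bf 57}, 536 (1972).
\end{thebibliography}
\end{document}
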